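\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\V}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Jac}{\operatorname{Jac}}

\title[The lower bound for the Griffiths height of hypersurfaces]{Pencils of projective hypersurfaces and the optimal order of the lower bound for their Griffiths height}
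\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the stable Griffiths height and the GIT height of a smooth hypersurface of degree $d$ in $\PP^N$ over the function field of a complex curve. Mordant showed that, for pencils with generic singularities, their ratio is an explicit constant of order $d^N$. Park proved that the ratio is always bounded below by some positive constant, and asked for the optimal one. We show that, for every fixed $N\geq 2$, the optimal constant has exact order $d^{N-1}$, and that it is at least $\big(\frac1{12(N+1)}-o(1)\big)d^{N-1}$. No assumption is made on the fibers of bad reduction.

The proof uses a formula for Griffiths heights along a Lefschetz pencil whose local terms are non-negative. The examples that attain the order $d^{N-1}$ are built from torsion points of elliptic curves.
\end{abstract}

\maketitle
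\tableofcontents

\section{Introduction}

\subsection{} Kato \cite{Kat14} has extended the Faltings height to pure motives over number fields, and expects this extension to satisfy a Northcott property. Over the function field $\K=\C(C)$ of a connected smooth projective complex curve, the corresponding invariant of a polarized variation of Hodge structures is the degree of the line bundle $\bigotimes_{p\geq 1}\det F^p$ studied by Griffiths and Peters \cite{Gri70,Pet84}. One computes this degree on a cover of $C$ where the local monodromy is unipotent, and divides by the degree of the cover. The result is a non-negative rational number, the \emph{stable Griffiths height}.

For a smooth complete intersection $Z\subset\PP^N_\K$, we write $h(Z)$ for the stable Griffiths height of its middle-dimensional cohomology, with $h(\emptyset)=0$. A smooth hypersurface $X\subset\PP^N_\K$ of degree $d\geq3$ also has a \emph{GIT height} $\hgt_{GIT}(X)$. This is the degree of the induced map from $C$ to the GIT quotient of the space of hypersurfaces, for the ample $\Q$-line bundle to which $\cO(1)$ descends. A lower bound for $h(X)$ in terms of $\hgt_{GIT}(X)$ is thus a quantitative Northcott property.

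\subsection{} Let $N\geq2$ and $d\geq3$, with $(N,d)\neq(3,3)$. Put $\iota=1$ if $N$ is even and $\iota=0$ if $N$ is odd. Mordant \cite[Theorem 1.1]{Mor25} proved that $h(X)=F_{stab}(d,N)\,\hgt_{GIT}(X)$ when $X$ has a smooth model in a projective bundle whose fibers have at worst ordinary double points. Here
$$F_{stab}(d,N)=\frac{N+1}{24d^2}\Big[(d-1)^N\big((N-1+3\iota)d^2-2dN-2\big)-2(-1)^N(d^2-1)\Big],$$
which has order $d^N$. He asked whether the two heights remain comparable for other kinds of bad reduction. Park \cite[Theorem 1.5]{Par26} answered these questions: there is a constant $\epsilon(N,d)>0$ such that every smooth $X$ satisfies
\begin{equation}\label{park}
\epsilon(N,d)\,\hgt_{GIT}(X)\leq h(X)\leq F_{stab}(d,N)\,\hgt_{GIT}(X).
\end{equation}
The upper bound is sharp. For the lower bound, Park's theorem gives no value of the constant, and he raises the problem of finding the optimal one, namely
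$$F_{opt}(d,N):=\inf\ h(X)/\hgt_{GIT}(X),$$
where the infimum runs over all curves $C$ and all smooth $X$ with $\hgt_{GIT}(X)>0$.

\subsection{} We determine the order of magnitude of this constant in every dimension.

\begin{theorem}\label{main}
For every $N\geq2$,
\begin{equation}\label{maineq}
\frac1{12(N+1)}\leq\liminf_{d\to\infty}\frac{F_{opt}(d,N)}{d^{N-1}}\leq\limsup_{d\to\infty}\frac{F_{opt}(d,N)}{d^{N-1}}<+\infty.
\end{equation}
Consequently there is $c_N>0$ such that, for every curve $C$ and every smooth hypersurface $X\subset\PP^N_{\C(C)}$ of degree $d\geq3$ with $(N,d)\neq(3,3)$,
$$h(X)\geq c_N\,d^{N-1}\,\hgt_{GIT}(X),$$
and $d^{N-1}$ cannot be replaced by a function of faster growth.
\end{theorem}

The proof of \eqref{maineq} does not use \eqref{park}. We need Park's theorem only for the second assertion, to cover finitely many degrees for each $N$. Note that $F_{opt}/F_{stab}$ has order $1/d$, so that bad reduction can lower the ratio of the two heights by an unbounded factor.

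Together with the Arakelov inequality, the theorem gives a quantitative form of the boundedness in Shafarevich's problem for hypersurfaces, on which see \cite{ELT24}.

\begin{corollary}\label{shaf}
With $N$ and $d$ as above, suppose that $X$ extends to a family of smooth hypersurfaces outside $s$ points of a curve $C$ of genus $g$. Then $\hgt_{GIT}(X)\leq C_N\,d\,\max(2g-2+s,0)$, where $C_N$ depends only on $N$. The linear growth in $d$ is optimal.
\end{corollary}

\subsection{} For the lower bound we cut $X$ by a Lefschetz pencil. Up to the heights of the sections of $X$, the number $h(X)$ is then a sum of terms attached to the collisions of critical values. Each term is a variance, and is therefore non-negative. When $N=2$, this formula is a form of the expression for the Hodge class on Hurwitz spaces due to Kokotov, Korotkin and Zograf \cite{KKZ11}. The link between such collisions and the variance of a spectrum appears in the work of Cecotti and Vafa \cite{CV93} and of Hertling \cite{Her01}. For plane curves, see also the slope equality of Enokizono \cite{Eno17}.

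A pencil of hyperplanes leaves an error of the same order as the bound we seek. We use instead a pencil of bounded degree adapted to the bad fibers of $X$. To construct it, we approximate these fibers by multiplier ideals, following Demailly \cite{Dem92}, and show that the approximation is uniformly accurate when $h(X)$ is small.

\subsection{} We do not find the exact value of $F_{opt}(d,N)$, and we do not know whether $F_{opt}(d,N)/d^{N-1}$ converges. We have not computed the degree beyond which the asymptotic lower bound takes effect.

\subsection{} Section \ref{models} sets up the models and divisors attached to $X$. In Section \ref{lower} we state three propositions and deduce the lower bound from them. Section \ref{upper} contains the examples and the proof of Corollary \ref{shaf}. The three propositions are proved in Sections \ref{pencils}, \ref{selfint} and \ref{jacobians}.

\section{Models, lattices and heights of complete intersections}\label{models}

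\subsection{Conventions} We fix $N\geq2$ and put $n=N+1$. The constants implied by $O(\cdot)$ depend only on $N$ and on the indicated subscripts, and never on $C$, $X$ or $d$. Under a finite cover of $C$, all heights and intersection numbers of top degree are multiplied by the degree of the cover. We pass to such covers freely.

Divisors on projective models over $C$ are identified with their pull-backs to higher models. We denote by $\pi$ the map to $C$ and by $F$ the class of a fiber. We also write $cF$ for the pull-back of a line bundle of degree $c$. We write $D\preceq D'$ if $D'-D$ has non-negative degree on every curve dominating $C$. This holds when $D'-D$ is nef, or numerically equivalent to an effective vertical divisor. Such an inequality may be restricted to a horizontal subvariety, and intersected with nef classes.

A \emph{semistable pair} $(\cP,\cX)$ consists of a smooth model $\cP$ of $\PP^N_\K$ and the closure $\cX$ of $X$, such that the sum of $\cX$ and any fiber is a reduced divisor with simple normal crossings. After a cover, such pairs dominate any given model \cite[Chapter 7]{KM98}. We always take the pair high enough to carry the objects under discussion. For $0\leq s\leq1$, passing to a higher pair over a cover adds an effective exceptional divisor to $K_{\cP/C}+s\cX$.

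We use Fujita's semipositivity theorem \cite{Fuj78} in the following form, obtained by a cyclic cover. Let $D$ be an integral divisor on a smooth model $Y$. Suppose that $D-K_{Y/C}$ is $\Q$-linearly equivalent to the sum of a semiample divisor and a simple normal crossings divisor with coefficients in $[0,1)$. Then $\pi_*\cO(D)$ is nef.

\begin{lemma}\label{gg}
An ample vector bundle $V$ on $C$ becomes globally generated on a finite cover.
\end{lemma}

\begin{proof}
In rank one, extract roots of two sections that generate a power of $V$. In higher rank, consider the bundle of lines in the maximal destabilizing subbundle of $V$. A complete intersection curve for an ample class near the boundary of its nef cone gives, on a cover, a line subbundle $V_1\subset V$ of positive degree. By induction, we may assume that $V/V_1$ is a quotient of a sum of copies of a line bundle $V_2$ with $0<\deg V_2<\deg V_1$. This reduces us to the case $V/V_1=V_2$.

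In the ruled surface of lines in $V$, the section $\sigma$ given by $V_1$ satisfies $\sigma^2=-e<0$, and $\sigma+(e+\varepsilon)F$ is ample. A general curve in a large multiple of this class gives, on a cover, a line subbundle of normalized degree $\deg V_2-\varepsilon>0$. It is complementary to $V_1$ above any prescribed finite subset of $C$. Two such subbundles, together with $V_1$, span $V$.
\end{proof}

\subsection{A distinguished projective bundle} Let $E$ be a vector bundle on $C$ whose generic fiber is the space of linear forms. Let $\mu$ be its slope, $H$ the tautological class on $\PP(E)=\operatorname{Proj}S^\bullet E$, and $\overline X$ the closure of $X$ in $\PP(E)$. Define $J$ by
$$\overline X\equiv d\,\big(H+(J-\mu)F\big).$$
Then $dJ$ is the height denoted by $\hgt_{int}(\overline X/C)$ in \cite{Mor25}. It depends only on $\PP(E)$. By \cite[Theorem 3.4]{Mor25},
\begin{equation}\label{git}
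\hgt_{GIT}(X)\leq dJ,\quad\text{with equality if all the fibers of $\overline X$ are GIT semistable.}
\end{equation}

The divisor $A:=K_{\cP/C}-K_{\PP(E)/C}\equiv K_{\cP/C}+nH-n\mu F$ is vertical and effective. For $v\in C$, we let $\xi$ range over the valuations given by the components above $v$ of the fibers of all semistable pairs, normalized to extend $\ord_v$. We write $A(\xi)$ for the normalized multiplicity of $A$, and $f$ for a local equation of $\overline X$.

From now on $d>n+1$ and $\hgt_{GIT}(X)>0$, so that $J>0$.

\begin{proposition}\label{bundle}
One can choose $E$ ample and globally generated, with
\begin{equation}\label{Hbound}
J\leq\mu\leq(n+2)J,\qquad H\preceq K_{\cP/C}+\tfrac{n+1}d\cX+JF,
\end{equation}
and find numbers $\theta_v\geq0$, almost all zero, such that
\begin{equation}\label{lct}
\tfrac nd\,\xi(f)\leq A(\xi)+\theta_v\ \text{ for all $\xi$ above $v$},\qquad \sum_v\theta_v\leq\big(n-\tfrac1n\big)J.
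\end{equation}
\end{proposition}

\begin{proof}
Put $\alpha=(n+1)/d$. The divisor $K_{\cP/C}+\alpha\cX$ is $\Q$-linearly equivalent to the sum $D$ of the closure of a hyperplane and a vertical $\Q$-divisor. For a suitable cover $C'$, the coefficients of $D$ on $\cP\times_CC'$ are integers. On a semistable pair above this variety, the new $D$ is the pull-back of the old one plus an effective exceptional divisor. So $\lfloor D\rfloor$ and $\lceil D\rceil$ have the same direct image $E_0$, which is nef by Fujita's theorem. Let $J$ be the number attached to $\PP(E_0)$, and let $E$ be the twist of $E_0$ by a line bundle of degree $J$. It is ample, $\mu\geq J$, and Lemma \ref{gg} applies.

The fixed part of the sections of $E_0$ is an effective vertical divisor, numerically equivalent to $K_{\cP/C}+\alpha\cX-H+JF$. Let $a_v$ be its multiplicity along the strict transform of the fiber of $\PP(E)$ over $v$. Its multiplicity at $\xi$ is $a_v+A(\xi)-\alpha\xi(f)$, and pushing forward to $\PP(E)$ gives $\sum a_v=(n+2)J-\mu$. This proves \eqref{Hbound}, and shows that
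$$\alpha\,\xi(f)\leq A(\xi)+a_v,\qquad\sum a_v\leq(n+1)J.$$
The fibers of $\overline X$ have multiplicity at most $d$, so inversion of adjunction gives $\xi(f)/d\leq A(\xi)$. Add $N$ times the previous inequality and divide by $n$. Since $1+N(n+1)=n^2$, we get \eqref{lct} with $\theta_v=Na_v/n$.
\end{proof}

We keep this bundle $E$, except in Section \ref{upper}. The nef class $B:=H+JF$ satisfies $B^n=O(J)$ and $B^N\cdot\cX=O(dJ)$.

\subsection{The Jacobian ideal and its multiplier ideals} Let $\mathfrak g\subset\cO_{\PP(E)}$ be the ideal generated by $f$ and its partial derivatives along the fibers. Let $Z_{\mathfrak g}$ be the vertical divisor it defines on $\cP$, and put
$$G:=\overline X-Z_{\mathfrak g}+\pi^*\det E.$$
The $n$ homogeneous partial derivatives present $\cO(G-H)$ as a quotient of $\pi^*\Lambda^NE$. Hence $G-H$ and $G$ are base-point-free. In affine coordinates $y_1,\dots,y_N$, the relative form $df\wedge dy_2\wedge\dots\wedge dy_N/f$ is logarithmic on $\cP$, as are the analogous forms for the other coordinates. Thus $\xi(f)-A(\xi)\leq\xi(\mathfrak g)\leq\xi(f)$, and
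\begin{equation}\label{G}
\cX\preceq G\preceq K_{\cP/C}+\cX+nH\equiv\cX+A+n\mu F.
\end{equation}
Both differences are linearly equivalent to effective vertical divisors.

Pass to a cover on which $\overline X$ has at most $J$ singular fibers. For $1\leq k\leq d$, let $\mathcal I_k$ be the multiplier ideal of $\mathfrak g^{k/d}$ on $\PP(E)$; on later covers we use its pull-back. Let $Z_k$ be the divisor it defines on $\cP$, and put
$$\cV_k:=\pi_*\mathcal I_k(kH)\subset S^kE,\qquad T_k:=kH-Z_k+\big(k(J-\mu)+3n\mu\big)F.$$
We use the standard properties of multiplier ideals \cite[Chapter 9]{Laz04}. By relative Nadel vanishing and Castelnuovo--Mumford regularity, $\cV_k$ generates $\mathcal I_k(kH)$. The class
$$T_k+Z_k-K_{\PP(E)/C}-\tfrac kdZ_{\mathfrak g}\equiv\tfrac kdG+nH+\big(2-\tfrac kd\big)n\mu F$$
stays semiample when a small multiple of $F$ is subtracted. By Fujita's theorem, the twist of $\cV_k$ by degree $k(J-\mu)+3n\mu$ is therefore ample. So we may assume that $T_k$ is base-point-free, and $\cV_k$ has colength $O_k(J)$ in $S^kE$.

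Subadditivity gives $\mathfrak g^k\subset\mathcal I_k^d$. The definition of $\mathcal I_k$ gives $\xi(\mathcal I_k)\geq\frac kd\xi(\mathfrak g)-A(\xi)-1$ above each singular fiber. Hence
\begin{equation}\label{T}
\tfrac kdG\preceq T_k\preceq\tfrac kdG+A+O(J)F,
\end{equation}
and the first difference is numerically equivalent to an effective vertical divisor.

\subsection{Lattices and their jets} A \emph{lattice} of degree $w\geq2$ is a subsheaf $\cW\subset S^wE$ of finite colength. It has \emph{size at most $c$} if $w\leq c$ and its colength is at most $cJ$. Let $\Delta$ be the divisor on $C$ that records the local colengths, and $Z_\cW$ the base divisor of $\cW$ on $\cP$. The bundle $\cW(\Delta)$ contains $S^wE$, so it is ample. We may assume that it is generated by its space of sections $\mathsf W$. Then $\mathsf W$ generates
$$W:=wH-Z_\cW+\pi^*\Delta.$$

The relative $1$-jets of the elements of $\mathsf W$ generate torsion-free sheaves $\cQ_\cP$ on $\cP$ and $\cQ$ on $\cX$, of ranks $n$ and $N$. On a high enough pair these are vector bundles, with surjections $\cQ_\cP|_\cX\to\cQ\to\cO(W)$. Put $R:=c_1(\cQ_\cP)$. Let $\Jac\cW$ be the lattice of degree $n(w-1)$ generated by the Jacobian determinants of $n$ local sections of $\cW$. Then
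\begin{equation}\label{R}
R-nW=K_{\PP(E)/C}+nZ_\cW-Z_{\Jac\cW}.
\end{equation}
Likewise $\det\cQ$ is generated by the Jacobians of $f$ and $N$ sections of $\cW$. These are sections of $K_{\cX/C}+NW$, so that
$$\widehat A:=K_{\cX/C}+NW-c_1(\cQ)$$
is an effective vertical divisor. For $\cW=S^wE$ we have $c_1(\cQ)=G+(Nw-n)H$. In general one must add to this an effective divisor bounded by $N\pi^*\Delta$. For a lattice of size at most $c$, the nef classes $W$, $R$ and $c_1(\cQ)$ therefore satisfy
\begin{equation}\label{bounded}
W,\ R\preceq O_c(1)B,\qquad G\preceq c_1(\cQ)\preceq G+O_c(1)B.
\end{equation}
We denote by $X'$ and $X''$ the intersections of $X$ with one and with two general members of $\mathsf W$.

\subsection{Complete intersections} Put $\rho:=(n-3\iota)/24$.

\begin{lemma}\label{ci}
Let $\cP$ be a smooth model of $\PP^N_\K$ with reduced simple normal crossings fibers. Let $D_1,\dots,D_r$, with $r\leq N$, be base-point-free divisors whose sections span over $\K$ all the forms of degrees $d_i\geq2$. For members of the $|D_i|$ whose generic fibers cut out a smooth complete intersection $Z$,
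$$h(Z)\leq D_1\cdots D_r\cdot\Phi_r,$$
with equality for general members. Here $\Phi_r$ is a universal homogeneous polynomial of degree $n-r$ in the $D_i$ and the Chern classes of $\Omega_{\cP/C}$ and $\Omega_{\cP/C}(\log)$. The coefficient of $D_1^{N-1}$ in $\Phi_2$ is $\rho$.
\end{lemma}

\begin{proof}
General members cut out a smooth variety $\mathcal Z$, transverse to the singular fibers of $\cP$, whose other fibers have at worst ordinary double points. We apply Steenbrink's theory and the Grothendieck--Riemann--Roch theorem, as in \cite[Preface, 0.3 and 0.5]{Mor22}. They express $h(Z)$ as a universal Chern number of $\Omega_{\mathcal Z/C}$ and its logarithmic variant, plus a universal constant for each double point. The number of double points is the top Chern number of the logarithmic variant. Adjunction now gives $\Phi_r$.

For special members, use the fact that the stable Griffiths height cannot increase under specialization in a family of polarized variations over curves \cite[Theorem 7.3]{Mor25}. By adjunction, the coefficient of $D_1^{N-1}$ can be computed on hypersurfaces in $\PP^{N-1}\times\PP^1$. By \cite[Theorem 1.4.2]{Mor22} it is $\lim_{e\to\infty}F_{stab}(e,N-1)/(Ne^{N-1})=\rho$.
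\end{proof}

Take $\cP=\PP(E)$ in this lemma. If $Z$ is cut out by sections of $d_iH+m_iF$ with $m_i\leq c\,d_iJ$, we may enlarge the $m_i$ to make them positive, and we obtain
\begin{equation}\label{naive}
h(Z)=O_c\big(d_1\cdots d_r(d_1+\dots+d_r)^{n-r}J\big).
\end{equation}
In particular $h(X')=O_c(d^NJ)$ and $h(X'')=O_c(d^{N-1}J)$ for a lattice of size at most $c$.

\section{Comparing the two heights I. The lower bound}\label{lower}

\subsection{Three propositions} The first proposition is the estimate furnished by a Lefschetz pencil.

\begin{proposition}\label{P1}
For every lattice $\cW$ of degree at least $4$ and size at most $c$,
$$24\,h(X)+48\,h(X')\geq\widehat A\cdot c_{N-1}(\cQ)+(2R-6\iota W)\cdot G^{N-1}\cdot\cX-O_c(d^{N-1}J).$$
\end{proposition}

The first term on the right is non-negative, because $\cQ$ is globally generated. The second proposition gains a factor $k$ over the obvious estimate for $T_k^n$.

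\begin{proposition}\label{P2}
Suppose that $d$ is large in terms of $N$, and that $h(X)\leq d^NJ$. Then $T_k^n=O(k^NJ)$ for $1\leq k\leq d$.
\end{proposition}

The third one provides the lattice to which we shall apply Proposition \ref{P1}.

\begin{proposition}\label{P3}
Let $4\leq k\leq d$ and $\varepsilon>0$. There is a lattice $\cW$ of degree at least $4$, and of size bounded in terms of $N$, $k$ and $\varepsilon$, such that
$$R-nW+\tfrac nkT_k\succeq\big(\tfrac1n-\varepsilon\big)JF.$$
\end{proposition}

\subsection{The height of a general section} We first sharpen \eqref{naive}.

\begin{lemma}\label{section}
Under the hypotheses of Proposition \ref{P2}, for every lattice of size at most $c$ and every $2\leq l\leq d$,
$$h(X')\leq\rho\,W\cdot G^{N-1}\cdot\cX+O_c(l^{-1/2}d^NJ)+O_{c,l}(d^{N-1}J).$$
\end{lemma}

\begin{proof}
Write $d=ql+r$ with $0\leq r<l$, and put $D_j=jT_l+rB+JF$ and $P=\frac dlT_l$. By \eqref{G} and \eqref{T}, the class $D_q-\cX-JF$ is numerically equivalent to an effective vertical divisor. After a cover, the $|D_j|$ are base-point-free, and $|D_q|$ has a member with generic fiber $X$.

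By Lemma \ref{ci}, the height of the intersection of general members of $|D_j|$ and $|W|$ is a polynomial in $j$ of degree at most $N$, whose coefficient of $j^N$ is $\rho\,T_l^N\cdot W$. Its values at $j=1,\dots,n$ are $O_{c,l}(J)$ by \eqref{naive}, and hence so are its coefficients. Evaluating at $j=q$, we get
\begin{equation}\label{sec1}
h(X')\leq\rho\,P^N\cdot W+O_{c,l}(d^{N-1}J).
\end{equation}

We have $\cX\preceq G\preceq P\preceq O(d)B$, and $P^n=O(d^nJ/l)$ by Proposition \ref{P2}. Let $\Pi$ be a product of $N-1$ factors, each equal to $P$ or $G$, except that one of them may be $\cX$. Put $\lambda=w/d$. The classes $Y=P-G$ and $Y'=W-\lambda P$ are vertical, and
$$0\leq YP\,\Pi\leq P^n,\qquad -Y^2\Pi\leq GY\Pi\leq P^n,\qquad -Y'^2\Pi\leq2\lambda\,WP^N.$$
The intersection form against $\Pi$ is negative semidefinite on vertical classes. By the Cauchy--Schwarz inequality,
$$(P-G)\,W\,\Pi\leq\lambda P^n+\big(2\lambda\,P^n\cdot WP^N\big)^{1/2}=O_c(l^{-1/2}d^NJ).$$
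In $P^N\cdot W$, use this estimate to replace one factor $P$ by $G$. Replace that factor by $\cX$ by means of \eqref{G}, and then replace the other factors $P$ by $G$. This gives
$$P^N\cdot W\leq W\cdot G^{N-1}\cdot\cX+(A+n\mu F)\cdot P^{N-1}\cdot W+O_c(l^{-1/2}d^NJ).$$
The middle term is at most $d^{N-1}(K_{\cP/C}+nH)\cdot(T_l+W)^N$. This is $O_{c,l}(d^{N-1}J)$, by Lemma \ref{cast} below applied to $|T_l+W|$. We conclude with \eqref{sec1}.
\end{proof}

\subsection{Proof of the first inequality in \eqref{maineq}} Fix $\varepsilon>0$. By \eqref{git}, it is enough to prove that $24\,h(X)\geq(\frac2n-5\varepsilon)d^NJ$ for $d$ large in terms of $N$ and $\varepsilon$. We may therefore assume that $h(X)\leq d^NJ$.

Take the lattice given by Proposition \ref{P3} for some $k$, and let $c=c(N,k,\varepsilon)$ bound its size. Since $48\rho=2n-6\iota$, Proposition \ref{P1} and Lemma \ref{section} give
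$$24\,h(X)\geq2(R-nW)\cdot G^{N-1}\cdot\cX-O_c(l^{-1/2}d^NJ)-O_{c,l}(d^{N-1}J).$$
Now $F\cdot G^{N-1}\cdot\cX=d^N$. By \eqref{G}, \eqref{T} and Proposition \ref{P2}, we also have $T_k\cdot G^{N-1}\cdot\cX\leq(d/k)^NT_k^n=O(d^NJ)$. Hence
$$\frac{24\,h(X)}{d^NJ}\geq\frac2n-2\varepsilon-O(k^{-1})-O_c(l^{-1/2})-O_{c,l}(d^{-1}).$$
Choose $k$, then $l$, then $d$ large enough to make each error term at most $\varepsilon$. None of these choices depends on $C$ or $X$.\qed

\section{Comparing the two heights II. Pencils of small Griffiths height}\label{upper}

\subsection{The Arakelov inequality} Suppose that $X$ has good reduction outside $s$ points of a curve of genus $g$. By the Arakelov inequality of Deligne and Peters \cite[\S3]{Pet00}, each graded piece of the Hodge filtration has stable slope at most $\frac N2\max(2g-2+s,0)$. The middle Betti number of $X$ is at most $d^N$, so
\begin{equation}\label{ara}
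h(X)\leq N^2d^N\max(2g-2+s,0).
\end{equation}
Together with the lower bound in Theorem \ref{main}, this gives the inequality in Corollary \ref{shaf}. To finish the proofs of both statements, it suffices to construct, for all large $d$, a hypersurface with $2g-2+s>0$ and
\begin{equation}\label{goal}
\hgt_{GIT}(X)\geq c'_N\,d\,(2g-2+s),\qquad c'_N>0.
\end{equation}

\subsection{Hypersurfaces attached to torsion points} Let $m$ be the largest odd integer with $(m^2+1)/2\leq d$. Then $m^2\geq d$ for large $d$. Let $M$ be a multiple of $m$ with $M^2\geq2d$, and let $C$ be the modular curve of full level $M$. If $s$ is its number of cusps, then $2g-2+s=\frac16\deg j$.

Choose $d$ classes of $M$-torsion sections of the universal elliptic curve modulo $\pm1$, among them all the classes of $m$-torsion. Away from the cusps they are disjoint sections of a $\PP^1$-bundle. Trivialize this bundle by three of them, one of which is sent to $\infty$. The others are regular functions $\lambda_i$ whose differences are units. The hypersurface
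$$X:\quad \phi(x_0,x_1)+x_2^d+\dots+x_N^d=0,\qquad \phi=x_1\prod_{i=1}^{d-1}(x_0-\lambda_ix_1),$$
thus has good reduction outside the cusps.

By semistable reduction for binary forms, after a cover $\phi$ is a section of $S^dE_1$ with GIT semistable fibers, for some vector bundle $E_1$ of rank two. The fibers of the closure of $X$ in $\PP(E_1\oplus\cO^{N-1})$ are semistable as well. Indeed, one may degenerate the binary form to a vector of minimal norm and rescale $x_2,\dots,x_N$ so that the moment map vanishes, and the Kempf--Ness criterion applies. The discriminant of $\phi$ is a section of $(\det E_1)^{d(d-1)}$. So \eqref{git} gives
$$\hgt_{GIT}(X)=\frac dn\deg E_1=\frac1{n(d-1)}\sum_v\ord_v\operatorname{Disc}\phi.$$

Consider a cusp with Tate parameter $q$. For each $0<i<m/2$, the $m$ points $\zeta q^{i/m}$ with $\zeta^m=1$ have a Weierstrass coordinate of order $\frac im\ord q$. For large $d$, at least $d/7$ of the roots have $i\leq m/6$, and at least $d/7$ have $i\geq m/3$. In the tree of models of $\PP^1$, these two groups are separated by a segment of length $\frac16\ord q$. So in any model, the roots in one of the groups are pairwise congruent to order at least $\frac1{12}\ord q$. It follows that
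$$\ord\operatorname{Disc}\phi\geq\tfrac1{12}\cdot\tfrac d7\big(\tfrac d7-1\big)\ord q.$$
The orders of the Tate parameters add up to $\deg j$, which proves \eqref{goal}.\qed

\section{Lefschetz pencils and the variance of spectra}\label{pencils}

We prove Proposition \ref{P1}. Put $m=N-1$, and take a general pencil in $\mathsf W$. It is a Lefschetz pencil on $X$. Let $\V$ be the variation of Hodge structures formed by the $H^{m-1}$ of its smooth members. By the height of a mixed variation we mean the sum of the heights of its pure constituents. By the Leray spectral sequence, $H^1(\PP^1,j_*\V)$ has height $h(X)+h(X'')$, the remaining constituents being of Tate type.

\subsection{A formula for the height} After a cover, there is a smooth surface $S\to\PP^1\times C$, birational and with reduced nodal fibers over $C$, in which the critical values are disjoint sections. Let $\Sigma$ be their sum. Make one more cover and resolve minimally. We may then assume that $\V$ has unipotent monodromy around the components that were already present, which we call \emph{principal}. They are joined by chains of $(-2)$-curves. We also take all variations on $C$ to have unipotent local monodromy.

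Let $\cE=\bigoplus\cE^p$ be the graded bundle of the Deligne extension of $\V$ to $S$, with residues having eigenvalues in $[0,1)$. The parabolic Chern class of $\cE^p$ is $c_1(\cE^p)$ plus the boundary components, each weighted by the trace of its residue on $\cE^p$. Let $\Lambda$ be the sum over $p$ of $p$ times this class. Its degree on a general curve, or on a boundary component, is the stable height of the restricted or limiting variation. The parabolic degrees vanish on the curves of the chains, since a period map on $\C^*$ is constant.

For a node $\nu$ of a fiber of $S$, let $\Theta_\nu$ be the union of the components that $\nu$ separates from the strict transform of the fiber of $\PP^1\times C$. If $L$ is the class of $\{\mathrm{pt}\}\times C$, then
\begin{equation}\label{KS}
K_{S/C}=-2L+\sum_\nu\Theta_\nu,\qquad\Lambda\cdot L=h(X').
\end{equation}
Put $q(\nu)=\frac12\sum\theta(1-\theta)$, where $e^{2\pi i\theta}$, with $0\leq\theta<1$, runs over the eigenvalues of the monodromy of $\V$ along the vanishing loop at $\nu$. By the Picard--Lefschetz formula, the same expression for a loop around $\Sigma$ equals $\iota/8$.

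\begin{lemma}\label{tree}
With $e_\nu:=(\Lambda+\frac\iota8\Sigma)\cdot\Theta_\nu-q(\nu)$, we have
$$h(X)+2h(X')+h(X'')+\tfrac\iota4\,\Sigma\cdot L=\sum_\nu e_\nu.$$
\end{lemma}

\begin{proof}
Put $\omega=\omega_{S/C}(\Sigma)$ and $\cE(u)=\sum u^p\cE^p$. Let $\mathcal H(u)$ be the analogous alternating sum formed from the Hodge bundles of $H^*(\PP^1\smallsetminus\Sigma,\V)$ on $C$. The Hodge filtration on the cohomology of an admissible variation is computed by the logarithmic de Rham complex \cite{Sai90}. Compute the Hodge--Euler polynomial of the open surface on $S$, and then on $C$ by the Leray spectral sequence. The terms involving the ranks agree, and after division by $1-u$ there remains
$$\deg\mathcal H(u)=\deg\pi_!\big(\cE(u)(1-u\omega)\big).$$
We differentiate at $u=1$ and apply the Riemann--Roch theorem. The class $\omega$ has degree zero on $\Sigma$ and on the chains, which carry all the non-nilpotent residues. So the height of $H^1(\PP^1\smallsetminus\Sigma,\V)$ is $\Lambda\cdot\omega+\deg\pi_!\cE$.

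This variation is an extension of the coinvariants at the critical values by $H^1(\PP^1,j_*\V)$. Along each section, the coinvariants differ from the limit of $\V$ by a variation of rank one. Their total height is therefore $\Lambda\cdot\Sigma$, and
$$h(X)+h(X'')=\Lambda\cdot K_{S/C}+\operatorname{ch}_2(\cE)-\tfrac12c_1(\cE)\cdot K_{S/C}.$$

In terms of the residues $r_D$ along the boundary components, we have $c_1(\cE)=-\sum\operatorname{tr}(r_D)D$ and $\operatorname{ch}_2(\cE)=\frac12\sum\operatorname{tr}(r_Dr_{D'})\,D\cdot D'$ \cite[Appendix B]{EV86}. The sections contribute $\frac\iota8\Sigma\cdot K_{S/C}$. On a chain with $e$ nodes, an eigenvalue $e^{2\pi i\theta}$ gives as residues the fractional parts $\{j\theta\}$, $0\leq j\leq e$, with $e\theta\in\mathbb Z$. It contributes
$$-\tfrac12\sum_{j=0}^{e-1}\big(\{(j+1)\theta\}-\{j\theta\}\big)^2=-\tfrac e2\,\theta(1-\theta).$$
Thus $h(X)+h(X'')=(\Lambda+\frac\iota8\Sigma)\cdot K_{S/C}-\sum q(\nu)$, and we conclude by \eqref{KS}.
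\end{proof}

\subsection{Positivity of the local terms}

\begin{lemma}\label{var}
We have $e_\nu\geq\frac12\sum\operatorname{dist}(\theta-\frac m2,\mathbb Z)^2$, where $e^{2\pi i\theta}$ runs over the eigenvalues different from $1$ at $\nu$. In particular $e_\nu\geq0$.
\end{lemma}

\begin{proof}
Both sides are constant along a chain, so we may assume that $\nu$ lies on a principal component of $\Theta_\nu$. Let $U$ be the disc in a nearby fiber that specializes to $\Theta_\nu$. It contains $b=\Sigma\cdot\Theta_\nu$ critical values. By the theory of nearby cycles \cite{Sai90}, the groups $H^i=H^i(U,j_*\V)$ carry limiting mixed Hodge structures, compatible with restrictions and Mayer--Vietoris sequences. They vanish for $i>1$.

Write $[V]=\sum u^p\dim\operatorname{gr}_F^pV$, and $r=[\V]$. At a special point $z$ of a principal component, the limit of $\V$ gives a list of pairs $(p,\theta)$, consisting of a Hodge index and an eigenvalue of the residue. Put $\vartheta_z=\sum\theta u^p$ and $r_z=\sum_{\theta=0}u^p$. The polynomial $[H^0]-[H^1]$ is the sum of the following terms.
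\begin{itemize}
\item A principal component $Z$, with its $s_Z$ special points removed, contributes
$$(1-u)\Big(\delta_Z-\sum_z\vartheta_z+r\Big)-(s_Z-2)\,u\,r.$$
Here $\delta_Z$ is the generating polynomial of the parabolic degrees of the $\cE^p$ on $Z$. This is the Riemann--Roch theorem for the logarithmic de Rham complex.
\item A chain joining $z$ to $z'$ contributes minus the class of an annulus, that is $-(1-u)r_z$. The monodromies at $z$ and $z'$ are inverse, so $\vartheta_z+\vartheta_{z'}=r-r_z$.
\item A critical value contributes its twisted coinvariants $u(r-\psi)$. If $m$ is even, then $\psi=u^{m/2-1}$ and $\vartheta_z=0$. If $m$ is odd, then $\psi=u^{(m-1)/2}$ and $\vartheta_z=\psi/2$.
\end{itemize}
Since $\Theta_\nu$ is a tree, we find, with $\delta=\sum\delta_Z$,
$$[H^0]-[H^1]=(1-u)\big(\delta-\vartheta_\nu-\tfrac\iota2b\psi\big)+r-bu\psi.$$

Now $H^0$ is a Hodge substructure of the unipotent part of the limit at $\nu$. Hence, summing over the pairs at $\nu$, the expression
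$$\operatorname{Sp}(u):=\sum u^{p+\theta}-[H^0]+[H^1]$$
is a sum of powers $u^\beta$ with non-negative multiplicities, and it contains every $u^{p+\theta}$ with $\theta\neq0$. By the previous formula,
$$\operatorname{Sp}(u)=b\psi\big(u+\tfrac\iota2(1-u)\big)+(u-1)\delta+\sum u^p\big(u^\theta-1-\theta(u-1)\big).$$
Put $u=e^t$. Since $\delta(1)=0$ and $\delta'(1)=\Lambda\cdot\Theta_\nu$, we obtain $u^{-m/2}\operatorname{Sp}(u)=b+e_\nu t^2+O(t^3)$. Therefore $e_\nu=\frac12\sum_\beta(\beta-\frac m2)^2$.
\end{proof}

\subsection{Counting cusps} Return to the base curve over which the pencil $(w_0,w_1)$ was chosen. Call $v\in C$ good if $\cP=\PP(E)$, $\cW=S^wE$ and $\cX$ is smooth over $C$ near $v$. Since $w\geq4$, a dimension count on jets shows the following. Among the members of the pencil in good fibers, only finitely many have a degenerate singular point. Each of these has a single singular point, of type $A_2$ and outside the base locus. We call it a \emph{cusp}.

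The pencil defines a general section of the globally generated bundle $\cQ\boxtimes\cO(1)$ on $\cX\times\PP^1$. Its zero locus $\widetilde C$ is a smooth curve, transverse to the bad fibers, and hence unramified there. Over good points, in local coordinates, the ramification divisor of $\widetilde C\to C$ is defined by the product of $w_1$ and the Hessian of $w_0+sw_1$. The first factor is a section of $W-L$, and the second has a simple zero at each cusp. Write $c_i=c_i(\cQ)$. The class of $\widetilde C$ is $c_N+c_{N-1}L$, so $\Sigma\cdot L=c_N$. By adjunction, the number of cusps is at least
$$\big(K_{\cX/C}+c_1+(N-2)L-(W-L)\big)\cdot\widetilde C=(K_{\cX/C}+c_1-W)\cdot c_{N-1}+(N-1)c_N.$$

At a cusp, two critical values differ by a term of order $3/2$ in a local parameter of $C$. So the nodes $\nu$ whose disc contains both have normalized number $3/2$. At these nodes, $\exp 2\pi i(\frac m2\pm\frac16)$ are eigenvalues, and Lemma \ref{var} gives $e_\nu\geq1/36$. Each cusp thus contributes at least $1/24$ to $\sum e_\nu$. By Lemma \ref{tree} and the definition of $\widehat A$,
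\begin{equation}\label{exact}
24\big(h(X)+2h(X')+h(X'')\big)\geq(\widehat A+2c_1-nW)\cdot c_{N-1}+(N-1-6\iota)\,c_N.
\end{equation}

\subsection{Proof of Proposition \ref{P1}} Put $\kappa=c_1-R$ on $\cX$, so that $c(\cQ)=c(\cQ_\cP)/(1-\kappa)$. As $\cQ_\cP$ is globally generated, its class $c_j$ lies between $0$ and $R^j$ when intersected with nef classes. By \eqref{bounded}, a monomial in $\kappa$, $W$ and these Chern classes which contains $i$ factors $\kappa$ is $O_c(d^{i+1}J)$. Moreover $c(\cQ)/(1+W)$ vanishes in degree $N$, since $\cO(W)$ is a quotient of $\cQ$. Writing $\approx$ for equality up to $O_c(d^{N-1}J)$, we deduce
\begin{equation}\label{chern}
c_N\approx\kappa^N+R\kappa^{N-1},\qquad c_N\approx Wc_{N-1}\approx W\kappa^{N-1},\qquad c_1c_{N-1}\approx c_N+R\kappa^{N-1}.
\end{equation}
The right-hand side of \eqref{exact} is therefore $\approx\widehat A\cdot c_{N-1}+(2R-6\iota W)\kappa^{N-1}$. By \eqref{bounded} we may replace $\kappa$ by $G$ in the last term, and by \eqref{naive} we have $h(X'')\approx0$.\qed

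\section{Self-intersections of the approximating divisors}\label{selfint}

We prove Proposition \ref{P2}. The aim is to find a covering family of curves on $\cP$ on which both $K_{\cP/C}$ and $\cX$ have small degree.

\subsection{A bound of Castelnuovo type}

\begin{lemma}\label{cast}
Let $\mathsf U$ be a finite-dimensional complex vector space of forms of degree $e$ over $\K$. Assume that it spans a space of dimension $\varrho$ over $\K$ and maps $\PP^N_\K$ birationally onto its image. Let $U$ be its moving part on a smooth birational model $\widetilde\cP$ on which this part is free. If $b(\varrho-n)+1\geq e^N$, then $K_{\widetilde\cP/C}\cdot U^N\leq2b\,U^n$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the smooth curve cut out by $N$ general members. Its geometric generic fiber consists of at most $e^N$ points in linearly general position in $\PP^{\varrho-n}$. They impose independent conditions on forms of degree $b$ \cite[Chapter III]{ACGH85}. So $\pi_*\cO_\gamma(bU)$ is generically generated by global sections, and $\deg\pi_*\cO_\gamma+bU^n\geq0$. Finally $K_{\widetilde\cP/C}\cdot\gamma\leq\deg K_{\gamma/C}=-2\deg\pi_*\cO_\gamma$.
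\end{proof}

\subsection{A first estimate} Assume from now on that $h(X)\leq d^NJ$, and take $\cW=S^4E$. Then $\kappa\equiv G-4H-n\mu F$, so \eqref{chern} gives $G^N\cdot\cX=O(d^NJ)$. Proposition \ref{P1} and \eqref{naive} give $\widehat A\cdot c_{N-1}(\cQ)=O(d^NJ)$, where $\widehat A=K_{\cX/C}-G+nH$.

The bundle $\cQ(-3H)$ has the same Chern classes as the bundle generated by the jets of linear forms. On a vertical component, its total Chern class is thus $(1-(G-H))^{-1}$, and
$$c_{N-1}(\cQ)=\sum_{i=0}^{N-1}(i+1)\,(3H)^i(G-H)^{N-1-i}\geq2^{-N}G^{N-1}.$$
Therefore
\begin{equation}\label{first}
G^N\cdot\cX=O(d^NJ),\qquad K_{\cX/C}\cdot G^{N-1}\leq O(d^NJ).
\end{equation}

\subsection{Forms of small height} Let $\Gamma\subset\cX$ be the surface cut out by $N-2$ general members of $|G|$. Since $G$ is very ample on the good fibers, $\Gamma$ is smooth, has reduced fibers, and is transverse to the bad fibers. Its generic fiber is a complete intersection of hypersurfaces of degree $d$, of genus $O(d^N)$. Passing to a semistable model of $\Gamma$ does not increase $K_{\Gamma/C}\cdot G$. On such a model, write $K=K_{\Gamma/C}$. By \eqref{first}, the numbers $G^2$, $G\cdot H$ and $K\cdot G$ are $O(d^NJ)$. Also $H^2$ and $K\cdot H$ are non-negative.

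For any divisor $D'$ on $\Gamma$, the class $D'-\mu_{\max}(\pi_*\cO(D'))F$ is pseudoeffective, and so
\begin{equation}\label{mumax}
\mu_{\max}\big(\pi_*\cO(D')\big)\leq D'\cdot G/d^N.
\end{equation}
In particular $\lambda:=\deg\pi_*\cO(K)$ is $O(d^NJ)$.

Put $a=4\,N!+1$, and write $d-n=ae+r$ with $0\leq r<a$. Choose a divisor
$$D\sim_\Q\tfrac1a\big(G-(n+r)H\big)$$
which is the sum of $eH$ and a vertical $\Q$-divisor. After a cover, the fractional part of $D$ is supported on the chains of $(-2)$-curves that replace the nodes. It is orthogonal to $K$, $G$ and $H$. By the computation in Lemma \ref{tree}, its normalized self-intersection is at least $-\frac14$ times the number of nodes across which the coefficient of $D$ jumps.

This number is $O(d^NJ)$. Indeed, the relatively minimal model has at most $12\lambda$ nodes, by Noether's formula. Any other node cuts off a tree, and $K$ is the sum of these trees and a nef divisor. If $G$ has degree zero on such a tree, then so has $H$, and the coefficient does not jump. So at most $K\cdot G$ of these other nodes are counted.

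Let $\mathcal U=\pi_*\cO(\lfloor D\rfloor)$. Its generic fiber is the space of forms of degree $e$, whose dimension has order $d^N$. The Riemann--Roch theorem, duality and \eqref{mumax} give
$$\deg\mathcal U\geq\lambda+\tfrac12\lfloor D\rfloor\cdot(\lfloor D\rfloor-K)-\deg\pi_*\cO(K-\lfloor D\rfloor)\geq-O(d^NJ),$$
and $\mu_{\max}(\mathcal U)\leq O(J)$. Hence some step of the Harder--Narasimhan filtration of $\mathcal U$ has at least three quarters of its rank, and minimal slope at least $-O(J)$. By Lemma \ref{gg}, its twist by a line bundle $M$ of degree $O(J)$ is generated by a space $\mathsf U$ of global sections.

\subsection{From the surface to the ambient space} Let $g$ and $\ell$ be local sections of $\mathcal U$ and $E$. By construction, $g^a\ell^{n+r}$ is a regular section of $G$ on $\Gamma$. We claim that it is regular on $\cX$. We may suppose that $N\geq3$ and that $\ell$ is general, and work on the base change of the model on which $\Gamma$ was chosen.

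By Stein factorization, regularity can be tested on the vertical components $Y$ with $G^{N-1}\cdot Y>0$. If there is a pole, take such a $Y$ on which its order is maximal in the fiber. Multiply $g$ by the power of a local parameter that removes this pole. The new $g$ vanishes on $\Gamma\cap Y$. We get a non-zero section of $G|_Y$ with multiplicity at least $a$ along the reduced complete intersection curve $\Gamma\cap Y$. Intersect its divisor with $N-3$ general members of $|G|$ through this curve, and with one general member. This gives $G^{N-1}\cdot Y\geq a\,G^{N-1}\cdot Y$, which is absurd.

By \eqref{G}, for $g\in\mathsf U$ and $\ell\in H^0(E)$, the form $g^a\ell^r$ is now a section of $K_{\cX/C}+a\pi^*M$. It extends to a section of $K_{\cP/C}+\cX+a\pi^*M$, since $\pi_*\omega_\cP=R^1\pi_*\omega_\cP=0$. Let $\widetilde\cP\to\cP$ resolve $\mathsf U$, with moving part $U$, and let $\widetilde\cX$ be the strict transform of $\cX$. We have shown that $G+a\pi^*M-aU$ is effective on $\widetilde\cX$, and that $K_{\cP/C}+\cX+a\pi^*M-aU$ is effective on $\widetilde\cP$. As $\cP$ and $\cX$ are smooth, $K_{\widetilde\cP/C}+s\widetilde\cX$ exceeds $K_{\cP/C}+s\cX$ by an effective divisor for $0\leq s\leq1$. With $\gamma=U^N$, we obtain from \eqref{first}
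$$\widetilde\cX\cdot\gamma=O(d^NJ),\qquad a\,U^n\leq K_{\widetilde\cP/C}\cdot\gamma+O(d^NJ).$$

\subsection{Proof of Proposition \ref{P2}} For large $d$, counting dimensions shows that, for each $i$, the $\K$-span of $\mathsf U$ contains $x_0g_i$ and $x_ig_i$ for some form $g_i\neq0$. So $\mathsf U$ defines a birational map. Lemma \ref{cast} applies with $b=2\,N!$, and gives $K_{\widetilde\cP/C}\cdot\gamma\leq(a-1)U^n$. Hence $U^n=O(d^NJ)$, and
$$(K_{\cP/C}+s\cX)\cdot\gamma\leq O(d^NJ)\qquad(0\leq s\leq1).$$
By \eqref{Hbound}, \eqref{G} and \eqref{T}, the same upper bound holds in turn for $H\cdot\gamma$, $A\cdot\gamma$, $G\cdot\gamma$ and $T_k\cdot\gamma$. On the other hand $F\cdot\gamma\geq\frac34\binom{e+N}N-N$, which has order $d^N$. By Siu's inequality \cite[2.2.15]{Laz04}, the class $T_k-tF$ is big for $0\leq t<T_k^n/(nk^N)$. Therefore
$$T_k^n\leq nk^N\,\frac{T_k\cdot\gamma}{F\cdot\gamma}=O(k^NJ).\qquad\qed$$

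\section{Iterated Jacobians and the proof of Proposition \ref{P3}}\label{jacobians}

Inequality \eqref{lct} is a lower bound for $K_{\cP/C}$. We have to transfer it to the class $R-nW$ of a lattice of bounded size. We take Jacobians repeatedly, until this class has almost stopped growing at a given point. We then find a polydisc around the point to which \eqref{lct} applies.

\subsection{The lattices} Let $\ell_v$ be the colength of $\cV_k$ at $v$, and put $\Delta_k=\sum\ell_v\,v$. Its degree is $O_k(J)$. Choose an integer $p$, in terms of $N$, $k$ and $\varepsilon$, such that $3n\deg\Delta_k\leq p\,\varepsilon J$. After a cover, $\Delta_k$ is divisible by $p$. Define
$$\cW_0=\prod_{j=0}^p\Big(\cV_k+S^kE\big(-\tfrac jp\Delta_k\big)\Big),\qquad\cW_{i+1}=\cW_i\cdot\Jac\cW_i,$$
and $\cW=\cW_I$ with $I=np^22^p$. The size of $\cW$ is bounded in terms of $N$, $k$ and $p$.

We test the required inequality on a horizontal curve. After a cover, we may take it to be a section $x$. Fix $v$, write $\ell=\ell_v$, and put $\log|\cdot|=-\ord_v$. Choose a basis $x_0,\dots,x_N$ of $E$ at $v$ such that the coordinates $y_j=x_j/x_0$ are integral at $x$. We regard forms as polynomials in the $y_j$. Let $\beta\in[e^{-\ell},1]$ be the largest absolute value at $x$ of a local section of $\cV_k$.

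Let $\cF_i$ be the module of the functions $g/g_i$, where $g$ runs over the local sections of $\cW_i$, and $g_i$ is one of maximal absolute value at $x$. We take $g_i$ to be a product of such sections of the factors of $\cW_i$, so that $\cF_i\subset\cF_{i+1}$. Put
$$A_i=\log\max_{z\in\cF_i^N}\big|\det(\partial z/\partial y)(x)\big|.$$
Among the Jacobians of sections of $\cW_i$, the largest value at $x$ is attained by one that involves $g_i$. Up to a constant it equals $g_i^n\det(\partial z/\partial y)$, and we use it to define $g_{i+1}$. By \eqref{R}, $A_I$ is therefore the local contribution at $v$ to $(R-nW-K_{\PP(E)/C})\cdot x$. Since
$$K_{\PP(E)/C}+\tfrac nkT_k\succeq nJF-\tfrac nkZ_k,$$
the bound on $\sum\theta_v$ in \eqref{lct} and the choice of $p$ reduce the proposition to the inequality
\begin{equation}\label{local}
A_I+\tfrac nk\log\beta\geq-\theta_v-3n\ell/p.
\end{equation}

The factor $j=0$ of $\cW_0$ shows that $\cF_0$ contains the $y_j$. Hence $0\leq A_0\leq\dots\leq A_I$. Take the largest $j\leq p$ with $e^{-j\ell/p}\geq\beta$, and a scalar $\varpi$ of absolute value $e^{-j\ell/p}$. In the corresponding factor we may choose $\varpi x_0^k$ as the maximal section. Then
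\begin{equation}\label{varpi}
\varpi^{-1}\cV_k\subset\cF_0,\qquad e^{-\ell}\leq|\varpi|\leq e^{\ell/p}\beta.
\end{equation}

\subsection{Bounds for higher derivatives} If $A_I\geq n\ell$, then \eqref{local} is clear. Otherwise there is $i\leq I-p$ such that $A_{i+p}-A_i\leq\delta:=\ell/(p2^p)$. Choose $z\in\cF_i^N$ attaining $A_i$, and use the $z_l$ as local coordinates at $x$.

Let $\mathcal R_j$ be the algebra generated by $\cF_j$ over the valuation ring. Its elements are integral at $x$. For $i\leq j<i+p$, let $u_j$ be the quotient of $\det(\partial z/\partial y)$ by the determinant chosen to attain $A_j$. Then $u_j\in\cF_{j+1}$ and $|u_j(x)|\geq e^{-\delta}$. By Cramer's rule, $u_j\,\partial/\partial z_l$ maps $\cF_j$ into $\cF_{j+1}$, and hence $\mathcal R_j$ into $\mathcal R_{j+1}$.

By induction on $r\leq p$, a derivative of order $r$ of an element of $\cF_i$ is a quotient of two elements of $\mathcal R_{i+r}$, whose denominator has absolute value at least $e^{-(2^r-1)\delta}$ at $x$. So all these derivatives have absolute value at most $e^{\ell/p}$ at $x$.

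\subsection{The polydisc} Choose a scalar $\tau$ with $|\tau|=e^{-2\ell/p}$, and put $z=z(x)+\tau\zeta$. Let $\varphi(\zeta)$ be the Taylor polynomial of order $p$ of $y$ as a function of $\zeta$. The residue characteristic is zero, so its coefficients of order $r$ have absolute value at most $e^{-r\ell/p}$.

Let $g$ be a local section of $\cV_k$. Up to order $p$, the coefficients of $g\circ\varphi$ are those of the Taylor series of $g$ in $\zeta$. They are bounded by $|\varpi|$, because $g/\varpi\in\cF_i$. Since $g$ has integral coefficients, the coefficients of order $r>p$ are bounded by $e^{-r\ell/p}\leq|\varpi|$.

Let $\xi$ be the image under $\varphi$ of the Gauss valuation in $\zeta$. We have just shown that $\xi(\mathcal I_k)\geq-\log|\varpi|$. As $f^k\in\mathcal I_k^d$, it follows that $\xi(f)\geq-\frac dk\log|\varpi|$. On a semistable model where $\xi$ appears, $\varphi$ is \'etale at the generic point of the special fiber of the polydisc, since both fibers are reduced. So $A(\xi)$ is the Gauss valuation of the Jacobian determinant of $\varphi$. The value of this determinant at $\zeta=0$ shows that $A(\xi)\leq A_i+2N\ell/p$. Now \eqref{lct} gives
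$$-\tfrac nk\log|\varpi|\leq A_I+2N\ell/p+\theta_v.$$
With \eqref{varpi}, this yields \eqref{local}. The proofs of Proposition \ref{P3} and of Theorem \ref{main} are complete.\qed

\end{document}
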